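\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remarka}{Remark}

\title{A short proof of global strong solvability for the 1D compressible Navier-Stokes equations with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Haspot's theorem on global strong solutions with large data for the one-dimensional compressible Navier-Stokes equations with viscosity $\rho^\alpha$, $\frac12<\alpha\leq 1$. The velocity $u$ and the effective velocity $v$ are driven by the same force, which is a bounded multiple of $u-v$. One truncated energy estimate therefore bounds both of them in $L^\infty$. As $u-v$ controls the derivative of $\log\rho$, vacuum is then excluded by an integration in space. The proof covers every $0<\alpha\leq1$ and every pressure $a\rho^\gamma$ with $\gamma\geq1$.
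\end{abstract}

\section{Introduction}
We study the Cauchy problem on the real line for a barotropic viscous fluid with density $\rho$ and velocity $u$:
\begin{equation}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)-\p_x(\mu(\rho)\p_x u)+\p_x P(\rho)=0.
\end{cases}
\label{NS}
\end{equation}
The viscosity and the pressure are power laws:
$$\mu(\rho)=\rho^\alpha,\qquad P(\rho)=a\rho^\gamma,\qquad a>0.$$
For $\alpha=1$ and $\gamma=2$ this is the viscous shallow water system \cite{GP}. In terms of the effective velocity $v=u+\rho^{\alpha-2}\p_x\rho$, which underlies the entropy of Bresch and Desjardins \cite{BD}, solutions of (\ref{NS}) satisfy
\begin{equation}
\begin{cases}
\p_t u+u\p_x u-\frac1\rho\p_x(\mu(\rho)\p_x u)=k\,(u-v),\\
\p_t v+u\p_x v=k\,(u-v),
\end{cases}
\qquad k=a\gamma\rho^{\gamma-\alpha}.
\label{two}
\end{equation}

For constant viscosity, global solvability with large data goes back to Kanel \cite{Ka} and to Kazhikhov and Shelukhin \cite{KS}. Hoff \cite{Hoff} allowed different limits at $\pm\infty$. When the viscosity vanishes with the density, the difficulty is to bound $\rho$ from below. Mellet and Vasseur \cite{MV} deduced such a bound from the Bresch-Desjardins entropy for $\alpha<\frac12$. Haspot \cite{H} reached the range $\frac12<\alpha\leq1$, $\gamma>\alpha+\frac12$, by proving that $v$ is bounded. His argument has four stages:
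\begin{itemize}
\item estimates of $\rho^{1/q}u$ in $L^q$;
\item an estimate of $\rho^{1/2+\epsilon}u$ in $L^2_tL^\infty_x$, by Fourier analysis;
\item estimates of $\rho^{1/q}v$ in $L^q$, followed by the limit $q\to\infty$;
\item a maximum principle for a parabolic equation satisfied by $1/\rho$.
\end{itemize}

Other approaches work with one more derivative. Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} reproved the result on the torus for $H^3$ data and $\gamma\geq2\alpha$. They also treated $\alpha>1$ under a sign condition on the initial stress, a result extended to the line by Kang and Vasseur \cite{KV}. Burtea and Haspot \cite{BH} cover $\alpha>\frac12$, $\gamma\geq\max(1,\alpha)$, when $\p_xv_0$ is bounded above. None of these results applies to all the data of \cite{H}, for which $v_0$ is merely in $L^2\cap L^\infty$. With vacuum at infinity, Cao, Li and Zhu \cite{CLZ} use a scheme close to that of \cite{H}, while Wen and Zhang \cite{WZ} reach $\gamma\geq1$ for $\alpha<1$ through $L^q$ estimates of $u$ and $v$ (see the account in \cite{Z}).

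The purpose of this paper is to replace the four stages above by two observations. First, the entropy bounds $\rho$ from above, so that $0\leq k\leq K$ for some constant $K$. The right-hand sides in (\ref{two}) are then at most $2KM$ in absolute value on the square $\{|u|\leq M,\ |v|\leq M\}$. Hence $(u,v)$ cannot leave a square whose size grows like $e^{2Kt}$. Second, $\p_x\log\rho=\rho^{1-\alpha}(v-u)$ is then bounded, so $\rho$ cannot vanish. The bound on $v-u$ also makes the $H^1$ estimate for $u$ linear. We need no regularization of the data or of the viscosity, no compactness argument, and no parabolic theory beyond the $L^2$ theory of a self-adjoint operator.

The ingredients have the following origins. The use of $v$ in $L^\infty$ is Haspot's idea. The entropy, and the upper bound on $\rho$ that it gives, come from \cite{Ka,BD,MV}. Lower bounds on $\rho$ have been drawn from higher integrability of the two velocities in \cite{JXZ,HMZ}. Our proof of the invariance of the square is Stampacchia's truncation method \cite{St}. The closest precedents we know for this step are the recent papers of Huang and Li \cite{HL} and of K.~Li \cite{Li}, which apply comparison arguments jointly to $u$ and $v$ for radial flows in dimensions three and two. Thus we do not claim the joint comparison as a new principle. Our point is that on the line it takes a few lines at the $H^1$ level, and that the whole theorem reduces to it.

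Section \ref{s2} states the result and Section \ref{s3} proves it. The Appendix contains, for completeness, proofs of two classical facts: the passage to Lagrangian coordinates and local existence.

\section{Main result}
\label{s2}
Let $\rho_\pm>0$, and let $\bar\rho$ be a smooth monotone function equal to $\rho_\pm$ for $\pm x\geq1$. A \emph{strong solution} on $[0,T]$ is a solution of (\ref{NS}) in the sense of distributions such that $\inf\rho>0$ and
\begin{equation}
\rho-\bar\rho\in L^\infty(0,T;H^1(\R)),\qquad u\in L^\infty(0,T;H^1(\R))\cap L^2(0,T;H^2(\R)).
\label{class}
\end{equation}
Such a solution is continuous on $[0,T]\times\R$ (see the Appendix), which gives a meaning to its initial value.

\begin{theorem}
\label{theo}
Let $0<\alpha\leq1$ and $\gamma\geq1$. Suppose that
\begin{equation}
\inf\rho_0>0,\qquad \rho_0-\bar\rho\in H^1(\R),\qquad u_0\in H^1(\R),\qquad \p_x\rho_0\in L^\infty(\R).
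\label{data}
\end{equation}
Then (\ref{NS}) has a unique solution $(\rho,u)$ on $\R^+\times\R$ with initial value $(\rho_0,u_0)$ which is a strong solution on every interval $[0,T]$. For each $T>0$ there is a constant $C(T)$ such that
$$C(T)^{-1}\leq\rho\leq C(T),\qquad |u|+|v|+|\p_x\rho|\leq C(T)\qquad\text{a.e. on }(0,T)\times\R.$$
\end{theorem}

\begin{remarka}
The main theorem of \cite{H} is the case $\frac12<\alpha\leq1$, $\gamma\geq\alpha+\frac12+\epsilon$ with $\epsilon>0$. Its hypotheses on the data are (\ref{data}).
\end{remarka}

\begin{remarka}
The condition $\gamma\geq1$ makes the entropy coercive, and $\gamma\geq\alpha$ makes $k$ bounded. The assumption $\p_x\rho_0\in L^\infty$ serves only to have $v_0\in L^\infty$. Apart from ensuring $\gamma\geq\alpha$, the restriction $\alpha\leq1$ enters only in Proposition \ref{lower}.
\end{remarka}

We work in the mass coordinate $y$, defined by $dy=\rho\,dx-\rho u\,dt$ and $y(0,0)=0$, and we keep the same letters for functions of $(t,y)$. With $\tau=1/\rho$, the system becomes
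\begin{equation}
\p_t\tau=\p_yu,\qquad \p_tu-\p_y(\nu(\tau)\p_yu)+\p_yp(\tau)=0,
\label{Lag}
\end{equation}
where $\nu(\tau)=\tau^{-1-\alpha}$ and $p(\tau)=a\tau^{-\gamma}$. Write $\|\cdot\|_q$ for the norm of $L^q(\R)$, and set
$$X_T=C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2),$$
$$N(\tau,u)=\|\tau\|_\infty+\|1/\tau\|_\infty+\|\p_y\tau\|_2+\|u\|_{H^1}.$$
A \emph{solution of (\ref{Lag}) on $[0,T]$} with data $(\tau_0,u_0)$ is a pair satisfying (\ref{Lag}) with
$$u\in X_T,\qquad u(0)=u_0,\qquad \tau=\tau_0+\int_0^t\p_yu\,ds,\qquad \inf\tau>0.$$
Data satisfying (\ref{data}) give $N(\tau_0,u_0)<\infty$ and $\p_y\tau_0\in L^\infty$.

The next two statements are classical (compare \cite{Sol,MV}) and are proved in the Appendix.

\begin{proposition}
\label{equiv}
Under (\ref{data}), the change of variables is a bijection between strong solutions of (\ref{NS}) on $[0,T]$ and solutions of (\ref{Lag}) on $[0,T]$ with the corresponding data. It turns $\p_x$ into $\rho\p_y$.
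\end{proposition}

\begin{proposition}
\label{local}
If $\tau_0>0$ and $N(\tau_0,u_0)\leq N_0$, then (\ref{Lag}) has a solution on $[0,T_0]$, where $T_0>0$ depends only on $N_0,a,\alpha,\gamma$. On any interval $[0,T]$ there is at most one solution with these data.
\end{proposition}

\section{Proof of Theorem \ref{theo}}
\label{s3}
Let $(\tau,u)$ be the maximal solution of (\ref{Lag}), defined on $[0,T^*)$. Fix $T>0$. All the estimates below hold for $0\leq t<\min(T,T^*)$, with constants $C$ that depend only on $T,a,\alpha,\gamma$ and the data. Integrals with no indicated domain are taken over $\R$ with respect to $y$.

Put
$$w=\frac1\alpha\p_y\rho^\alpha,\qquad v=u+w,\qquad k=a\gamma\rho^{\gamma-\alpha},\qquad \nu=\nu(\tau)=\rho^{1+\alpha}.$$
Since $\p_x=\rho\p_y$, this $v$ is the effective velocity, and $v_0\in L^2\cap L^\infty$. We have $\p_yp(\tau)=kw$. The first equation of (\ref{Lag}) gives $\frac1\alpha\p_t\rho^\alpha=-\nu\p_yu$, hence $\p_tw=-\p_y(\nu\p_yu)$. Therefore
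\begin{equation}
\p_tu-\p_y(\nu\p_yu)=-kw,\qquad \p_tv=-kw,\qquad w=v-u.
\label{sys}
\end{equation}
For each $t<T^*$, the function $\tau$ is bounded above and away from zero on $[0,t]\times\R$, and $\tau-\tau_0\in H^1(0,t;H^1)$. So every term of (\ref{sys}) lies in $L^2((0,t)\times\R)$, and $u,v\in H^1(0,t;L^2)$. This regularity justifies all the computations below.

\subsection{Entropy inequality}
We measure the potential energy relative to $\tau_0$, so that the limits $\rho_\pm$ play no role.

\begin{lem}
\label{entropy}
We have $\|u(t)\|_2+\|w(t)\|_2\leq C$. Moreover, for every interval $I$ of length one,
\begin{equation}
\int_I\big(\tau+|\log\tau|\big)(t,y)\,dy\leq C.
\label{loc}
\end{equation}
\end{lem}
{\bf Proof:} Let
$$Q=\int_{\tau_0}^{\tau}\big(p(\tau_0)-p(s)\big)\,ds\geq0,\qquad g=\p_yp(\tau_0)\in L^2.$$
Then $Q$ vanishes at $t=0$, and $\p_tQ=-(p(\tau)-p(\tau_0))\p_yu$ with $p(\tau)-p(\tau_0)\in H^1$. Integrating by parts and using (\ref{sys}), we find
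$$\frac{d}{dt}\int Q=\int u\,(kw-g),\qquad
\frac12\frac{d}{dt}\int(u^2+v^2)=-\int\nu(\p_yu)^2-\int kw\,(2u+w).$$
Consequently $E=\int\big(\frac12u^2+\frac12v^2+2Q\big)$ satisfies
$$E'+\int\nu(\p_yu)^2+\int kw^2=-2\int ug\leq2E+\|g\|_2^2.$$
Gronwall's lemma gives $E\leq C$, which proves the first claim.

Next let $z=\tau/\tau_0$. Since $\gamma\geq1$,
$$Q=a\tau_0^{1-\gamma}\int_1^z(1-s^{-\gamma})\,ds\geq a\tau_0^{1-\gamma}(z-1-\log z).$$
As $z+|\log z|\leq3(z-\log z)$, we get $\tau+|\log\tau|\leq C(1+Q)$, and (\ref{loc}) follows. $\blacksquare$

\subsection{A priori estimates}
\subsubsection{Pointwise bounds on the density and the two velocities}
By (\ref{loc}), at each time $t$ every interval $I$ of length one contains a point $y_I$ such that
\begin{equation}
|\log\rho(t,y_I)|\leq C.
\label{anchor}
\end{equation}

\begin{proposition}
\label{upper}
We have $\rho\leq C$. In particular $0\leq k\leq K$, where $K$ depends only on $T,a,\alpha,\gamma$ and the data.
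\end{proposition}
{\bf Proof:} For $y\in I$, the Cauchy-Schwarz inequality and Lemma \ref{entropy} give
$$\rho^\alpha(t,y)\leq\rho^\alpha(t,y_I)+\alpha\int_I|w|\leq C+\alpha\|w(t)\|_2\leq C.$$
The bound on $k$ follows because $\gamma\geq\alpha$. $\blacksquare$

\medskip
The next proposition is the key step. It uses no lower bound on the viscosity, only its sign.

\begin{proposition}
\label{square}
Let $M_0>0$ be a common bound for $\|u_0\|_\infty$ and $\|v_0\|_\infty$. Then
$$\max\big(\|u(t)\|_\infty,\|v(t)\|_\infty\big)\leq M(t):=M_0e^{2Kt}.$$
In particular $\|w(t)\|_\infty\leq C$.
\end{proposition}
{\bf Proof:} Set $U=(|u|-M)_+$ and $V=(|v|-M)_+$. These functions vanish at $t=0$. They lie in $L^1\cap L^2$, since $U\leq|u|$ and $MU\leq u^2$, and likewise for $V$. Because $M'=2KM$,
$$k|w|\leq K(|u|+|v|)\leq M'+K(U+V).$$
Multiply the first equation of (\ref{sys}) by $U\sgn u$, whose $y$-derivative is $1_{\{|u|>M\}}\p_yu$, and the second by $V\sgn v$. Adding and integrating, we obtain
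$$
\begin{aligned}
\frac12\frac{d}{dt}\int(U^2+V^2)+\int_{\{|u|>M\}}\nu(\p_yu)^2&\leq\int\big(k|w|-M'\big)(U+V)\\
&\leq K\int(U+V)^2\leq2K\int(U^2+V^2).
\end{aligned}
$$
By Gronwall's lemma, $U=V=0$. $\blacksquare$

\begin{proposition}
\label{lower}
We have $\rho\geq1/C$.
\end{proposition}
{\bf Proof:} We have $\p_y\log\rho=\tau^\alpha w$, and $\tau^\alpha\leq1+\tau$ because $0<\alpha\leq1$. For $y\in I$, we deduce from (\ref{anchor}), (\ref{loc}) and Proposition \ref{square} that
$$|\log\rho(t,y)|\leq|\log\rho(t,y_I)|+\|w(t)\|_\infty\int_I(1+\tau)\leq C.\qquad\blacksquare$$

\subsubsection{Sobolev bounds for the velocity}
\begin{proposition}
\label{H1}
We have $\|\p_yu(t)\|_2^2+\int_0^t\|\p_{yy}u\|_2^2\,ds\leq C$.
\end{proposition}
{\bf Proof:} Since $\p_y\nu=(1+\alpha)\rho w$, the first equation of (\ref{sys}) reads
$$\p_tu-\nu\p_{yy}u=f,\qquad f=(1+\alpha)\rho w\,\p_yu-kw.$$
The previous estimates give $\nu\geq c>0$ and $\|f\|_2\leq C(1+\|\p_yu\|_2)$. Multiplying by $-\p_{yy}u$ and using Young's inequality, we get
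$$\frac{d}{dt}\|\p_yu\|_2^2+c\|\p_{yy}u\|_2^2\leq c^{-1}\|f\|_2^2\leq C\big(1+\|\p_yu\|_2^2\big).$$
Gronwall's lemma concludes the proof. $\blacksquare$

\subsubsection{Conclusion}
Suppose that $T^*<\infty$ and take $T=T^*$. Since $\p_y\tau=-\tau^{1+\alpha}w$, Lemma \ref{entropy} and Propositions \ref{upper}, \ref{lower} and \ref{H1} show that $N(\tau(t),u(t))\leq C$ on $[0,T^*)$. Proposition \ref{local}, applied from a time close enough to $T^*$, extends the solution beyond $T^*$. This is a contradiction, so $T^*=\infty$.

Propositions \ref{equiv} and \ref{local} now yield a unique global solution of (\ref{NS}) satisfying (\ref{class}) for every $T$. The pointwise bounds of Theorem \ref{theo} follow from Propositions \ref{upper}, \ref{square} and \ref{lower}, together with $\p_x\rho=\rho^{2-\alpha}w$. $\blacksquare$

\section{Appendix}
We use repeatedly the elementary inequalities
\begin{equation}
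\|h\|_\infty^2\leq\|h\|_2\|h'\|_2,\qquad \|bh\|_{H^1}\leq C\big(\|b\|_\infty+\|b'\|_2\big)\|h\|_{H^1},\qquad h\in H^1(\R).
\label{prod}
\end{equation}

\noindent{\bf Proof of Proposition \ref{equiv}:} Let $(\rho,u)$ be a strong solution. By (\ref{NS}) and (\ref{prod}), the derivatives $\p_t\rho$ and $\p_t(\rho u)$ are in $L^2((0,T)\times\R)$, and hence so is $\p_tu$. It follows that $\rho$ and $u$ are bounded and continuous, and that $u\in X_T$ in the variables $(t,x)$.

The mass equation says that the form $\rho\,dx-\rho u\,dt$ is closed. It therefore has a $C^1$ primitive $y(t,x)$ with $y(0,0)=0$, and $y(0,x)=\int_0^x\rho_0$. The map $(t,x)\mapsto(t,y)$ is a bi-Lipschitz $C^1$ diffeomorphism of $[0,T]\times\R$. By the chain rule for Sobolev functions, it turns $\p_x$ into $\rho\p_y$ and $\p_t+u\p_x$ into $\p_t$. Thus the equations
$$(\p_t+u\p_x)\rho=-\rho\p_xu,\qquad \rho(\p_t+u\p_x)u-\p_x(\mu(\rho)\p_xu)+\p_xP(\rho)=0$$
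become (\ref{Lag}). The $L^2$ and $H^1$ norms in $x$ and in $y$ are equivalent, uniformly in time. So are the $H^2$ norms of $u$, by $\p_xu=\rho\p_yu$ and (\ref{prod}). Hence $u\in L^2(0,T;H^2)\cap H^1(0,T;L^2)=X_T$ in the new variables.

Conversely, for a solution of (\ref{Lag}) the form $\tau\,dy+u\,dt$ is closed and has bounded continuous coefficients. Its primitive $x(t,y)$ with $x(0,0)=0$ defines the inverse change of variables, and the same computations apply. It only remains to check that $\rho-\bar\rho\in L^\infty(0,T;L^2)$. This follows from $\rho_0-\bar\rho\in L^2$ and $\p_t\rho=-\p_x(\rho u)\in L^\infty(0,T;L^2)$. $\blacksquare$

\medskip
\noindent{\bf Proof of Proposition \ref{local}:} The operator $A=-\p_y(\nu(\tau_0)\p_y\,\cdot)$ is self-adjoint and nonnegative on $L^2$, with form domain $H^1$. By (\ref{prod}) its domain is $H^2$. By the spectral theorem, for $T\leq1$ and $f\in L^2_TL^2:=L^2((0,T)\times\R)$, the problem $\p_tz+Az=f$, $z(0)=u_0$, has a unique solution $z\in X_T$. Testing with $z$ and $Az$ gives
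\begin{equation}
\|z\|_{X_T}\leq C_0\big(\|u_0\|_{H^1}+\|f\|_{L^2_TL^2}\big),\qquad C_0=C_0(N_0).
\label{lin}
\end{equation}
For $u\in X_T$ put $\tau[u]=\tau_0+\int_0^t\p_yu\,ds$ and
$$F(u)=\p_y\Big(\big(\nu(\tau[u])-\nu(\tau_0)\big)\p_yu-p(\tau[u])\Big).$$
Let $S(u)$ be the solution $z$ corresponding to $f=F(u)$. The solutions of (\ref{Lag}) are the fixed points of $S$ with $\inf\tau[u]>0$.

Let $u,\tilde u$ belong to the closed ball of radius $R$ centred at $0$ in $X_T$. Write $\tau=\tau[u]$ and $\tilde\tau=\tau[\tilde u]$. Then
$$\sup_{[0,T]}\|\tau-\tilde\tau\|_{H^1}\leq\sqrt T\,\|u-\tilde u\|_{X_T},\qquad \sup_{[0,T]}\|\tau-\tau_0\|_{H^1}\leq\sqrt T\,R.$$
If $\sqrt T R\leq\frac1{2N_0}$, both $\tau$ and $\tilde\tau$ stay above $\frac1{2N_0}$. For $G=\nu$ or $G=p$, write
$$G(\tau)-G(\tilde\tau)=(\tau-\tilde\tau)\int_0^1G'\big(\tilde\tau+\theta(\tau-\tilde\tau)\big)\,d\theta.$$
Then (\ref{prod}) gives $\|G(\tau)-G(\tilde\tau)\|_{H^1}\leq C(N_0)\|\tau-\tilde\tau\|_{H^1}$. Now $F(u)-F(\tilde u)$ is the $y$-derivative of
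$$\big(\nu(\tau)-\nu(\tau_0)\big)\p_y(u-\tilde u)+\big(\nu(\tau)-\nu(\tilde\tau)\big)\p_y\tilde u-\big(p(\tau)-p(\tilde\tau)\big).$$
Since $H^1$ is an algebra, and $F(0)=-\p_yp(\tau_0)$, we obtain
\begin{equation}
\|F(u)-F(\tilde u)\|_{L^2_TL^2}\leq C(N_0,R)\sqrt T\,\|u-\tilde u\|_{X_T},\qquad \|F(0)\|_{L^2_TL^2}\leq C(N_0)\sqrt T.
\label{lip}
\end{equation}
Take $R=C_0(N_0+1)$. By (\ref{lin}) and (\ref{lip}), $S$ is a contraction of the ball into itself as soon as $T$ is small in terms of $N_0$. This proves existence.

Finally, two solutions with the same data lie in a common ball. By (\ref{lin}) and (\ref{lip}) they agree on a short time interval. Repeating this argument from the last time up to which they agree shows that they coincide on $[0,T]$. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{BD}
D. Bresch and B. Desjardins. Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model. \textit{Comm. Math. Phys.} 238 (2003), 211--223.
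\bibitem{BH}
C. Burtea and B. Haspot. New effective pressure and existence of global strong solution for compressible Navier-Stokes equations with general viscosity coefficient in one dimension. \textit{Nonlinearity} 33 (2020). arXiv:1902.02043.
\bibitem{CLZ}
Y. Cao, H. Li and S. Zhu. Global regular solutions for one-dimensional degenerate compressible Navier-Stokes equations with large data and far field vacuum. \textit{SIAM J. Math. Anal.} 54 (2022). arXiv:2206.05556.
\bibitem{CDNP}
P. Constantin, T. D. Drivas, H. Q. Nguyen and F. Pasqualotto. Compressible fluids and active potentials. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020). arXiv:1803.04492.
\bibitem{GP}
J.-F. Gerbeau and B. Perthame. Derivation of viscous Saint-Venant system for laminar shallow water; numerical validation. \textit{Discrete Contin. Dyn. Syst. Ser. B} 1 (2001), 89--102.
\bibitem{H}
B. Haspot. Existence of global strong solution for the compressible Navier-Stokes equations with degenerate viscosity coefficients in 1D. \textit{Math. Nachr.} 291 (2018). arXiv:1411.5503.
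\bibitem{Hoff}
D. Hoff. Global solutions of the equations of one-dimensional, compressible flow with large data and forces, and with differing end states. \textit{Z. Angew. Math. Phys.} 49 (1998), 774--785.
\bibitem{HL}
X. Huang and B. Li. Global regularity for 3D large spherically symmetric degenerate compressible Navier-Stokes equations with superlinear BD viscosity and far-field vacuum. arXiv:2610.32062.
\bibitem{HMZ}
X. Huang, W. Meng and X. Zhang. On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier-Stokes equations subject to the BD entropy condition under spherical symmetry. arXiv:2512.15029.
\bibitem{JXZ}
S. Jiang, Z. Xin and P. Zhang. Global weak solutions to 1D compressible isentropic Navier-Stokes equations with density-dependent viscosity. \textit{Methods Appl. Anal.} 12 (2005), 239--252.
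\bibitem{Ka}
Ya. I. Kanel. On a model system of equations of one-dimensional gas motion. \textit{Differentsial'nye Uravneniya} 4 (1968), 721--734.
\bibitem{KV}
M.-J. Kang and A. Vasseur. Global smooth solutions for 1D barotropic Navier-Stokes equations with a large class of degenerate viscosities. \textit{J. Nonlinear Sci.} 30 (2020). arXiv:1907.12938.
\bibitem{KS}
A. V. Kazhikhov and V. V. Shelukhin. Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas. \textit{Prikl. Mat. Mekh.} 41 (1977), 282--291.
\bibitem{Li}
K. Li. Global strong solutions and large-time behavior for radial compressible Navier-Stokes flow with density-dependent viscosities on a disk and in the plane. arXiv:2611.27108.
\bibitem{MV}
A. Mellet and A. Vasseur. Existence and uniqueness of global strong solutions for one-dimensional compressible Navier-Stokes equations. \textit{SIAM J. Math. Anal.} 39 (2007/08), 1344--1365.
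\bibitem{Sol}
V. A. Solonnikov. The solvability of the initial-boundary value problem for the equations of motion of a viscous compressible fluid. \textit{Zap. Nauchn. Sem. LOMI} 56 (1976), 128--142.
\bibitem{St}
G. Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \textit{Ann. Inst. Fourier} 15 (1965).
\bibitem{WZ}
H. Wen and X. Zhang. Global existence of large solution to the isothermal compressible Navier-Stokes equations with degenerate viscosity and vacuum. \textit{SIAM J. Math. Anal.} (2025).
\bibitem{Z}
X. Zhang. Singular viscosity-exponent limit for one-dimensional compressible Navier-Stokes equations with far field vacuum. arXiv:2611.07790.
\end{thebibliography}
\end{document}
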